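\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\x}{{\bf x}}
\newcommand{\p}{{\bf p}}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Sw}{{\cal S}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\curl}{\mathop{\rm curl}}
\newcommand{\dv}{\mathop{\rm div}}

\begin{document}
\title{Infrared freedom and the abelian Higgs mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In any Wightman theory with self-adjoint, locally commuting field strengths,
the electromagnetic field is shown to become a free Maxwell field at large
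distances. Its strength is the weight $Z$ of the massless contribution to the
two point function. From this we compute the asymptotic flux of Dirac dressed
charged fields, in the Coulomb gauge and for every smooth dressing with the
same fall off, without expanding the dressing exponential and without an
indefinite metric. For $Z>0$ the $U(1)$ gauge symmetry is unbroken and its
charge is superselected; for $Z=0$ the charge is screened. Under an energy
bound, the formula for the Goldstone spectrum is also freed from the expansion.
A hypothesis on the charged fields is necessary: there are theories with $Z=0$
which have charged states of finite positive energy, and for generalized free
fields we find the threshold at which such coherent states appear.
\end{abstract}

\section{Introduction}
In an abelian gauge theory the current is the divergence of the field strength,
so that the total charge is a flux at infinity. Whether this flux generates the
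global $U(1)$ gauge group, and whether that group can be broken, are therefore
questions about large distances. Fields which change the flux cannot be
local~\cite{FPS}, and in the presence of a mass gap the flux vanishes on the
particle states~\cite{Sw,BF}.

Without a mass gap, the strongest result known to us is that of Morchio and
Strocchi~\cite{MS07}; see~\cite{St,BDH} for recent accounts. It concerns the
Coulomb charged fields, which are obtained from the local fields $\varphi,A_\mu$
of the Feynman--Gupta--Bleuler gauge by the Dirac--Symanzik--Steinmann
formula~\cite{DSS}
\begin{equation}\label{dss}
\psi=\varphi\; e^{-iq{\bf A}(g\otimes h)},\qquad g(\x)=\frac{\x}{4\pi|\x|^3},
\end{equation}
where $h$ is a smearing function in time. Let $Z$ be the weight of
$\delta(m^2)$ in the spectral measure of $F_{\mu\nu}$. According
to~\cite{MS07}, a time averaged Gauss charge generates the $U(1)$ group if and
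only if $Z>0$, and in that case the group is unbroken. In the broken case there
are thus no massless vector bosons, and the spectrum of the charge commutators
is that of $F_{\mu\nu}$.

The input of that argument is an asymptotic formula of Buchholz, Doplicher,
Morchio, Roberts and Strocchi~\cite[Lemma 3.1]{BDMRS}. It is proved for each
truncation of the exponential series in eq.~(\ref{dss}), at bounded times, from
properties of the indefinite metric theory which have been established in
perturbation theory. The sum of the series is not controlled, and there is no
small parameter to control it. If $Z>0$, the part of the exponent which lives
at distances of order $R$ has fluctuations of order one, however large $R$ is.
Moreover, the Gauss charge has to be averaged over times of order $R$.

The purpose of this paper is to dispense with the expansion. In Sections 2
and 3 we prove a general fact about the observables: {\em the exponentials of
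the rescaled electromagnetic field converge, at large distances, to the Weyl
operators of a free Maxwell field of strength $Z$.} No information on the
higher correlation functions is assumed beyond the axioms.

In Section 4 we give eq.~(\ref{dss}) a meaning in the physical Hilbert space:
the dressing can be removed from any distant region by an observable
exponential. For fields with this property, and with any smooth dressing which
is homogeneous of degree $-2$, we obtain in Sections 4 and 5 our main result.
{\em In the charged states the field at infinity has a Gaussian distribution,
whose mean is $Z$ times the classical field of the dressing. If $Z>0$, the
$U(1)$ symmetry is unbroken, its generator $Q$ is superselected, and the Gauss
charge converges to $ZQ$. If $Z=0$, the flux through any solid angle tends to
zero. In particular, a charged field with a non-zero vacuum expectation excludes
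massless vector bosons.} Here the Gauss charge is regularized by bounded
functions of the fluxes; the regularization can be removed if the fluxes have
bounded fluctuations.

In Section 6 we recover the formula of~\cite{MS07} for the Goldstone spectrum,
again without expansion, under an additional energy bound.

One would like to go further and prove, with no hypothesis on the charged
fields, that a charged state of finite energy requires a massless photon. In
Section 7 we show that {\em this statement is false}. We also show that $Z=0$
does not imply symmetry breaking, and that symmetry breaking does not imply a
mass gap.

\section{Locality and fluctuations on a null plane}
We make two assumptions on the vacuum sector $\HH_0$.

\smallskip\noindent
{\bf (W)} $F_{\mu\nu}$ is a hermitian antisymmetric tensor field in four
dimensions. It satisfies the Wightman axioms~\cite{SW}, with a unique vacuum
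$\Omega$, and the homogeneous Maxwell equations.

\smallskip\noindent
{\bf (L)} There is a local, translation covariant net of von Neumann algebras
$\A(\OO)$, with $\OO$ open. For real $f\in\Sw$ with support in $\OO$, the
operator $F(f)$ is essentially self-adjoint on the Wightman domain, and its
closure is affiliated with $\A(\OO)$.

\smallskip
Condition (L) follows, for instance, from linear energy bounds~\cite{DF}. Some
condition of this kind is needed to speak of exponentials of the field at all.
Other fields may be present, and $F$ need not be irreducible. We write $U$ for
the representation of the Poincar\'e group, $H$ for the Hamiltonian,
$\langle\cdot\rangle$ for vacuum expectations, and $E,B$ for the electric and
magnetic fields. By the cluster property, a vector which is invariant under a
non-zero spacelike translation is a multiple of $\Omega$.

The two point function has the K\"all\'en--Lehmann form
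\begin{multline}\label{kl}
\langle F_{\mu\nu}(x)F_{\lambda\sigma}(x')\rangle=\int d\rho(m^2)\int
\frac{d^3p}{(2\pi)^3\,2\omega}\,e^{-ip(x-x')}\\ \times
\big(-p_\mu p_\lambda\eta_{\nu\sigma}+p_\mu p_\sigma\eta_{\nu\lambda}
+p_\nu p_\lambda\eta_{\mu\sigma}-p_\nu p_\sigma\eta_{\mu\lambda}\big),
\end{multline}
where $p_0=\omega=(\p^2+m^2)^{1/2}$ and $\rho$ is a tempered positive measure.
We put $Z=\rho(\{0\})$. In particular, for real vector fields
$k,w\in\D(\R^3)$,
\begin{equation}\label{be}
i\langle[B(k,t),E(w,t')]\rangle=\int d\rho(m^2)\int\frac{d^3p}{(2\pi)^3}\;
\overline{\widetilde{\curl k}}\cdot\tilde w\;\cos\omega(t-t').
\end{equation}

Let $E_0$ be the projection on mass zero. We put $\xi(f)=E_0F(f)\Omega$, and we
denote by $\hh$ the closed complex span of these vectors. This is the one photon
space, and it vanishes if and only if $Z=0$. As in~\cite{B86}, we rescale the
test functions by
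$$f_R(x)=R^{-2}f(x/R).$$
The massless part of eq.~(\ref{kl}) is scale invariant. Hence
$D_R\,\xi(f)=\xi(f_R)$ defines a unitary operator on $\hh$, and
$U(Ra)D_R=D_RU(a)$ for every translation $a$. On the Fock space over $\hh$, with
vacuum $\Omega_F$, we put $\phi(\xi)=a(\xi)+a^*(\xi)$ and
$W(\xi)=e^{i\phi(\xi)}$.

If the rescaled Wightman functions were known to converge, their limit would be
free by the Jost--Schroer theorem~\cite{Po}. The difficulty is that the axioms
give no evident bound on them beyond the two point function. We shall obtain
such bounds for fields smeared close to a null plane. There a boost turns the
large distance limit into a central limit over a two dimensional spacelike
plane, of the type considered in~\cite{GVV}. To treat it we adapt the method of
multiple commutators from Buchholz's collision theory of massless
bosons~\cite{B77}.

\begin{Proposition}\label{null}
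Let $\OO$ be bounded. There are countably many vectors $\eta_l$, whose complex
span is dense in $\hh$, and fields $Y_{l,R}=F(f^{l,R})$, with $f^{l,R}\in\Sw$
real and supported in a wedge spacelike to $R\OO$, such that as $R\to\infty$
\begin{equation}\label{mom}
\|Y_{l,R}\Omega-D_R\eta_l\|\to0,\qquad
\langle Y_{l_1,R}\cdots Y_{l_n,R}\rangle\to
(\Omega_F,\phi(\eta_{l_1})\cdots\phi(\eta_{l_n})\Omega_F).
\end{equation}
\end{Proposition}
\Pf {\em a) The vectors $\eta_l$.} Put $u=x^0+x^1$, $v=x^0-x^1$ and
$y=(x^2,x^3)$. On the shell of mass $m$ we have
$$px=\lambda u+\frac{m^2+p_\perp^2}{4\lambda}\,v-p_\perp\cdot y,\qquad\lambda>0.$$
For the components $F_b=F(\partial_u,\partial_b)$, $b=2,3$, eq.~(\ref{kl}) gives
\begin{equation}\label{klnull}
(F_b(f)\Omega,F_{b'}(f')\Omega)=c\,\delta_{bb'}\int d\rho(m^2)\int_0^\infty
\lambda\,d\lambda\int d^2p_\perp\;\overline{\tilde f}\,\tilde f',
\end{equation}
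with a numerical constant $c>0$. The kernel in eq.~(\ref{kl}) has rank two on
the light cone. Therefore these two components generate $\hh$, and
$\hh=L^2(cZ\lambda\,d\lambda\,d^2p_\perp;{\bf C}^2)$, with basis $e_2,e_3$ of
${\bf C}^2$.

Fix a real $a_0\in\Sw(\R)$, $a_0\ne0$, which is supported in $(0,\infty)$ and
has all its moments equal to zero. For example, convolve Stieltjes' function
$1_{u>0}\,e^{-u^{1/4}}\sin u^{1/4}$ with a bump supported in $(0,1)$. The index
$l$ runs over the triples $(a,w,b)$. Here $a=a_0(\cdot-t)$ with $t\geq0$
rational, $w$ belongs to a countable real subset of $\D(\R^2)$ which is total in
$L^2$, and $b=2,3$. We put $\eta_l=\tilde a(\lambda)\tilde w(p_\perp)e_b$.

These vectors are total. Indeed, let $\chi\in L^2(\R_+,\lambda\,d\lambda)$ be
orthogonal to every $\tilde a$. Then the Fourier transform of the integrable
function $1_{\lambda>0}\lambda\bar\chi\tilde a_0$ vanishes on a half line. It is
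the boundary value of a bounded analytic function, so it vanishes identically.
Since $\tilde a_0$ is also such a boundary value, it is non-zero almost
everywhere, and $\chi=0$.

\smallskip
{\em b) A uniform bound.} Let $L_1,\dots,L_n$ be fields smeared with Schwartz
functions, and let $L_i(y_i)$ be their translates in the $y$ plane. Consider a
product $C_1\cdots C_r$ of multiple commutators in which each $L_i(y_i)$ occurs
once. Let $d_j$ be the diameter of the set of points which occur in $C_j$. We
claim that, for every $M$,
\begin{equation}\label{unif}
|\langle C_1\cdots C_r\rangle|\le c_M\prod_j(1+d_j)^{-M}.
\end{equation}
Suppose first that the test functions are supported in the ball of radius
$\ell\ge1$ about the origin. Join $y_i$ and $y_j$ when $|y_i-y_j|\le4\ell$. By
locality, any monomial in the $L_i(y_i)$ is a product $P_1\cdots P_s$ of
commuting monomials, one for each connected component. The operators
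$A_j=P_j^*P_j$ commute as well, and the Schwarz inequality gives
$$|\langle P_1\cdots P_s\rangle|^2\le\langle A_1\cdots A_s\rangle\le
\langle A_1^2\rangle^{1/2}\langle A_2^2\cdots A_s^2\rangle^{1/2}\le\dots\le
\prod_j\langle A_j^{2^j}\rangle^{2^{-j}}.$$
Each component has diameter at most $4n\ell$. By translation invariance and
temperedness, the monomial is therefore bounded by a power of $\ell$ times a
product of Schwartz norms, uniformly in the $y_i$. Moreover, $C_j$ vanishes
unless its own points form a connected set, and then $d_j\le4n\ell$. For general
test functions, decompose each of them into pieces supported in the balls of
radius $\ell=1,2,\dots$, with Schwartz norms of fast decrease in $\ell$. Summing
over the pieces gives eq.~(\ref{unif}).

\smallskip
{\em c) The central limit.} Fix real functions $\beta\in\D(-1,1)$ and
$\gamma\in\D(\R^2)$ with integral one, and let $\beta_T(v)=\beta(v/T)/T$. For
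fixed $T\ge1$ put
$$S_l=R^{-1}\int d^2y\;w(y/R)\,L_l(y),\qquad L_l=F_b(a\otimes\beta_T\otimes\gamma).$$
Since $\tilde a$ vanishes to infinite order at $0$, its restrictions to
$\pm\lambda>0$ are Schwartz functions. This gives a splitting
$S_l=S_l^++S_l^-$. By the spectrum condition, $S_l^-\Omega=0$ and
$(S_l^+)^*\Omega=0$.

Consider a product of multiple commutators of the $S^\pm_l$, of degrees
$k_1,\dots,k_r$; degree one means a single operator. Its vacuum expectation is
\begin{equation}\label{deg}
O\big(R^{-\sum_j\max(k_j-2,\,0)}\big).
\end{equation}
If all $k_j\ge2$, this follows by integrating eq.~(\ref{unif}), because each
factor contributes $O(R^{2-k_j})$. Otherwise, take a factor of degree one and
move it to the right, if it is an $S^-$, or to the left, if it is an $S^+$,
until it annihilates the vacuum. Each commutator produced in this way lowers the
number of factors of degree one and does not lower $\sum\max(k_j-2,0)$. So
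eq.~(\ref{deg}) follows by induction on that number.

Next let $C=[S_l^-,S_{l'}]$, and let $L_l^-$ be the annihilation part of $L_l$.
Then
$$C\Omega=\int d^2z\;R^{-2}\!\int d^2y\;w(y/R)\,w'((y+z)/R)\;
U(y)\,[L_l^-,L_{l'}(z)]\,\Omega .$$
The norm of $[L_l^-,L_{l'}(z)]\Omega$ decreases fast in $z$, by
eq.~(\ref{unif}). For fixed $z$, the mean ergodic theorem shows that the inner
integral converges to a multiple of $\Omega$. By dominated convergence,
$\|(C-\langle C\rangle)\Omega\|\to0$. Note that
$\langle C\rangle=\langle S_lS_{l'}\rangle$.

In $\langle S_1\cdots S_n\rangle$ we now replace $S_1$ by $S_1^-$, commute it to
the right, and then move each $[S_1^-,S_j]$ to the right as well. By
eq.~(\ref{deg}), the double commutators contribute $O(R^{-1})$, and all moments
are bounded. Hence
$$\langle S_1\cdots S_n\rangle=\sum_{j\ge2}\langle S_1S_j\rangle\,
\langle S_2\cdots\widehat{S_j}\cdots S_n\rangle+o(1).$$
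So, for fixed $T$, each moment differs by $o(1)$ from the Wick sum of the two
point functions. There are countably many moments. By a diagonal argument the
same holds with $T=T(R)\le R$ tending to infinity slowly enough, and we fix such
a function $T(R)$.

\smallskip
{\em d) The boost.} There is a boost whose unitary transforms $F_b(u,v,y)$ into
$R\,F_b(Ru,v/R,y)$. It leaves the moments unchanged, and it transforms $S_l$ into
$$Y_{l,R}=F_b(f_R),\qquad f=a\otimes\beta_{T/R^2}\otimes(w*\gamma_{1/R}),\qquad
\gamma_{1/R}(y)=R^2\gamma(Ry).$$
The massless part of $Y_{l,R}\Omega$ is $D_R$ applied to
$$\eta_l\;\tilde\gamma(p_\perp/R)\;\tilde\beta\big(Tp_\perp^2/4\lambda R^2\big),$$
and this vector converges to $\eta_l$. By eq.~(\ref{klnull}), the squared norm of
the massive part is at most
$$c_M\int_{m>0}d\rho(m^2)\int_0^\infty\lambda\,d\lambda\;|\tilde a(\lambda)|^2\,
(1+Tm^2/\lambda)^{-M}$$
for every $M$. It tends to zero as $T\to\infty$, by dominated convergence. This
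proves the first relation in eq.~(\ref{mom}). It also identifies the limit of the
two point functions, so the second relation follows from c).

Finally, for $R>1$ the support of $f$ lies in the wedge $\{u>0,\,v<1\}$, which is
spacelike to the wedge $\{u<0,\,v>1\}$. Choose $z$ so that $\OO-z$ lies in the
latter. Translate $Y_{l,R}$ by $Rz$ and replace $\eta_l$ by $U(z)\eta_l$.
\qed

\section{Infrared freedom of the electromagnetic field}
We now pass from the null plane to arbitrary smearings. The following notion
covers all the regularizations that we need.

\begin{Definition}
A macroscopic variable, localized in the bounded region $\OO$ and with symbol
$\xi\in\hh$, is a family of self-adjoint operators $X_R$, defined for large $R$,
such that $X_R$ is affiliated with $\A(R\OO)$, its domain contains $\Omega$, and
$\|X_R\Omega-D_R\xi\|\to0$.
\end{Definition}

The first example is $F(f_R)$, with $f\in\D$ real; its symbol is $\xi(f)$.
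Indeed, let $n_f(m)$ be the integrand of $d\rho$ in $\|F(f)\Omega\|^2$. It is
bounded and of fast decrease, and
$$\|(1-E_0)F(f_R)\Omega\|^2=\int_{m>0}d\rho(m^2)\,n_f(Rm)\to0.$$

The second example has a {\em fixed} time smearing $h\in\D(\R)$, real and with
integral one:
\begin{equation}\label{X}
X_R=-B(k_R\otimes h),\qquad k_R(\x)=R^{-1}k(\x/R),\quad k\in\D(\R^3).
\end{equation}
The massive part of $X_R\Omega$ has squared norm
$$\int_{m>0}d\rho(m^2)\int\frac{d^3p}{(2\pi)^3}\,
\frac{|\widetilde{\curl k}(\p)|^2\;|\tilde h(\sqrt{m^2+\p^2/R^2})|^2}
{2\sqrt{\p^2+R^2m^2}}\;\to\;0 .$$
In the massless part, $h$ enters only through the factor $\tilde h(|\p|/R)\to1$.
So $X_R$ has a symbol $\xi_k$ which does not depend on $h$. The same estimate
applies to $h=\delta$, whenever the time zero magnetic field exists as a local
self-adjoint operator with $\Omega$ in its domain.

By eq.~(\ref{be}), and since magnetic fields commute at equal times in the free
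theory,
\begin{equation}\label{shift}
W(q\xi_k)^*\,W(\xi(f))\,W(q\xi_k)=e^{iqZ\,G_k(f)}\,W(\xi(f)).
\end{equation}
Here $G_k$ is the solution of the free Maxwell equations with initial data
$(E,B)=(\curl k,0)$.

\begin{Theorem}\label{free}
Assume {\rm(W)} and {\rm(L)}. Let $X^1_R,\dots,X^n_R$ be macroscopic variables
with symbols $\xi_1,\dots,\xi_n$. Then
\begin{equation}\label{weyl}
\mathop{\rm w\mbox{-}lim}_{R\to\infty}\;e^{iX^1_R}\cdots e^{iX^n_R}\,\Omega=
\big(\Omega_F,W(\xi_1)\cdots W(\xi_n)\Omega_F\big)\;\Omega .
\end{equation}
\end{Theorem}
\Pf Choose $\OO$ so that all the $X_R^j$ are localized in it, and take $Y_{l,R}$
from Proposition~\ref{null}. Fix an ultrafilter on the values of $R$ which
contains all the half lines $(R_0,\infty)$. The bounded families of vectors
$\Psi_R$, with the limit of the scalar products, define a Hilbert space
$\widehat\HH$. Bounded families of operators act on it. We denote classes by
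square brackets.

By eq.~(\ref{mom}), the formula
$$I\,P(\phi(\eta_l))\,\Omega_F=[P(Y_{l,R})\,\Omega],\qquad P\ \hbox{a polynomial},$$
defines an isometry $I$ of the Fock space into $\widehat\HH$. By linearity and
continuity, $I\xi=[D_R\xi]$ for every $\xi\in\hh$. For a self-adjoint operator
$Y$ we have
$$\Big\|\Big(e^{isY}-\sum_{j<M}\frac{(isY)^j}{j!}\Big)\Psi\Big\|\le
\frac{|s|^M}{M!}\,\|Y^M\Psi\|.$$
Apply this to $Y_{l,R}$ and $\Psi=P(Y_R)\Omega$, and let first $R\to\infty$ and
then $M\to\infty$. Polynomial vectors are entire for $\phi(\eta_l)$, so we obtain
\begin{equation}\label{inter}
[e^{isY_{l,R}}]\,I=I\,W(s\eta_l).
\end{equation}

Let $X_R$ be one of the $X_R^j$, with symbol $\xi$. Let $V_R$ be a finite product
of operators $e^{isY_{l,R}}$, and let $V$ be the corresponding product of Weyl
operators. By locality, $X_R$ and $Y_{l,R}$ commute strongly. Hence
$(X_R\Omega,Y_{l,R}\Omega)$ is real, so $(\xi,\eta_l)$ is real and $\phi(\xi)$
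commutes with $V$. Also, $V_R\Omega$ belongs to the domain of $X_R$, and
\begin{equation}\label{key}
[X_RV_R\Omega]=[V_RX_R\Omega]=I\,V\xi=I\,\phi(\xi)\,V\Omega_F .
\end{equation}
Only the two point function of $X_R$ has been used.

The vectors $V\Omega_F$ span a core for $\phi(\xi)$. To see this, let
$e(\zeta)=\sum_n\zeta^{\otimes n}/\sqrt{n!}$, and suppose that $\chi$ is
orthogonal to every $(\phi(\xi)\pm i)V\Omega_F$, for one choice of the sign. The
function $\zeta\mapsto(\chi,(\phi(\xi)\pm i)e(\zeta))$ is continuous and entire on
$\hh$. It vanishes on the real span of the $i\eta_l$. Hence it vanishes on their
complex span, which is dense, and so everywhere. The vectors $e(\zeta)$ span a
core, so $\chi=0$.

Equation~(\ref{key}) now gives
$[(X_R\pm i)^{-1}]\,I=I\,(\phi(\xi)\pm i)^{-1}$. By the Stone--Weierstrass
theorem, $[\tau(X_R)]\,I=I\,\tau(\phi(\xi))$ for every $\tau\in C_0(\R)$. Apply
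this to $\tau(x)$ and to $e^{ix}\tau(x)$. Since the vectors $\tau(\phi(\xi))\chi$
are dense, we get
$$[e^{iX_R}]\,I=I\,W(\xi).$$
The vacuum expectation of $M_R=e^{iX_R^1}\cdots e^{iX_R^n}$ therefore converges
to its Fock value along the ultrafilter. As the ultrafilter is arbitrary, it
converges in the ordinary sense.

For a fixed translation $a$, the operators $U(a)X_R^jU(a)^*$ form a macroscopic
variable with the same symbol as $X_R^j$. What we have just proved gives
$\langle M_R^*\,U(a)M_RU(a)^*\rangle\to1$, that is,
$\|(U(a)-1)M_R\Omega\|\to0$. Every weak limit point of $M_R\Omega$ is thus a
multiple of $\Omega$, and eq.~(\ref{weyl}) follows.
\qed

\section{Dirac charged fields and their flux at infinity}
Let $\HH\supset\HH_0$ be a Hilbert space which may contain charged states. We
assume that the algebras of the bounded regions act on $\HH$ and commute there at
spacelike separation. They leave $\HH_0$ invariant and restrict on it to the
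algebras of Section 2. The operators $F(f)$, $f\in\D$, and the macroscopic
variables are understood as self-adjoint operators on $\HH$ affiliated with these
algebras. Neither covariance nor the spectrum condition is needed outside
$\HH_0$.

A {\em profile} is a smooth vector field $g$ on $\R^3\setminus\{0\}$ which is
homogeneous of degree $-2$, has zero divergence, and has unit flux through the
spheres around the origin. The Coulomb field is a profile, and there are profiles
supported in arbitrarily narrow cones.

The letter $K$ will denote a closed ball in $\R^3$ which does not contain the
origin, and $\OO_K$ the open double cone based on it. The regions $\OO_K$ cover
$\{|x^0|<|\x|\}$, and $R\OO_K$ becomes spacelike to any bounded region for large
$R$. Since $\dv g=0$, there is a vector field $k$ with $\curl k=g$ near $K$,
supported in the interior of a larger ball $K'$ of the same kind. By homogeneity,
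$\curl k_R=g$ near $RK$. So in the region $R\OO_K$ the exponent of
eq.~(\ref{dss}) agrees with $iqX_R$, where $X_R$ is the {\em observable} of
eq.~(\ref{X}). Multiplying $\psi$ by $e^{-iqX_R}$ removes the dressing from that
region. This property makes sense without an indefinite metric, and we take it
as our definition.

\begin{Definition}\label{dirac}
Let $\F$ be a unital $*$-algebra of operators on the dense domain
$\F\Omega\subset\HH$. An element $\psi\in\F$ is a Dirac field, with charge $q$ and
profile $g$, if the following holds. For every $K$ there are $K'$ and $k$ as
above, and a macroscopic variable $X_R$ localized in $\OO_{K'}$ with symbol
$\xi_k$, such that
\begin{equation}\label{D}
(\Psi,M_R\,\psi\,\Psi')-(\psi^*\Psi,\;e^{-iqX_R}M_R\,e^{iqX_R}\,\Psi')\to0
\end{equation}
for all $\Psi,\Psi'\in\F\Omega$ and all uniformly bounded families
$M_R\in\A(R\OO_K)$.
\end{Definition}

For the sharp time form of eq.~(\ref{dss}), the left hand side of eq.~(\ref{D})
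is formally zero. For the time smeared form used in~\cite{BDMRS,MS07}, it is zero
at every order of the series~\cite[eq.~(3.12)]{BDMRS}, for large $R$. The reason
is that the $n$-th commutator of $M_R$ with the exponent involves $g$ only within
a distance $O(n)$ of $RK$. We do not claim to sum that series, or to construct
quantum electrodynamics. Equation~(\ref{D}) is our hypothesis, and it says nothing
about the size or the form of $e^{-iqX_R}M_Re^{iqX_R}-M_R$.

Local observables are Dirac fields with $q=0$. A simple charged example with
$Z=1$ lives on $\HH_0\otimes\ell^2({\bf Z})$. On the $n$-th summand, add to the
free Maxwell field $n$ times the static field of a smooth spherical charge $q$ of
compact support. The shift on $\ell^2({\bf Z})$ is then a Dirac field. Examples
with $Z=0$ are given in Section 7.

From now on $\F$ is generated, as an algebra, by Dirac fields with assigned
charges and profiles. For a profile $g$, let $G_g$ be the solution of the free
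Maxwell equations in $\{|x^0|<|\x|\}$ with initial data $(g,0)$. For the Coulomb
profile it is the static Coulomb field. For a monomial $A=\psi_1\cdots\psi_n$ in
the generators we put
$$q_A=\sum_jq_j,\qquad G_A=\sum_jq_j\,G_{g_j}.$$

\begin{Proposition}\label{flux}
For real $f\in\D(\OO_K)$, the operators $e^{iF(f_R)}$ converge weakly on $\HH$.
Their limit $T(f)$ satisfies
\begin{equation}\label{T}
T(f)\,A\Omega=\exp\Big(iZ\,G_A(f)-\tfrac12\|\xi(f)\|^2\Big)\,A\Omega
\end{equation}
for every monomial $A$.
\end{Proposition}
\Pf Put $K_1=K$ and $M_R^0=e^{iF(f_R)}$. Inductively, apply
Definition~\ref{dirac} to $\psi_j$ and $K_j$. This gives a ball $K_{j+1}=K_j'$, a
vector field $k_j$ and a variable $X_R^j$. Put
$$M_R^j=e^{-iq_jX_R^j}\,M_R^{j-1}\,e^{iq_jX_R^j}\in\A(R\OO_{K_{j+1}}).$$
Using eq.~(\ref{D}) $n$ times we get, for $\Psi\in\F\Omega$,
$$(\Psi,e^{iF(f_R)}A\Omega)=(A^*\Psi,M_R^n\,\Omega)+o(1).$$
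By Theorem~\ref{free} and eq.~(\ref{shift}), $M_R^n\Omega$ converges weakly to
$$\exp\Big(iZ\sum_jq_jG_{k_j}(f)-\tfrac12\|\xi(f)\|^2\Big)\,\Omega.$$
Since $\curl k_j=g_j$ on $K$, finite propagation speed gives $G_{k_j}=G_{g_j}$ in
$\OO_K$. The operators $e^{iF(f_R)}$ are unitary and the vectors $A\Omega$ are
total, so the weak limit exists on all of $\HH$.
\qed

Replacing $f$ by $sf$, we see that the distribution of $F(f_R)$ in the state
$A\Omega$ converges to the Gaussian with mean $ZG_A(f)$ and variance
$\|\xi(f)\|^2$.

\section{Gauss' charge, superselection and screening}
Let $\chi\in\D(\R^3)$ be real and equal to $1$ on the unit ball, and let
$\alpha\in\D(-1,1)$ be real with integral one. Put $\chi_R(\x)=\chi(\x/R)$ and
$\alpha_T(t)=\alpha(t/T)/T$. Following~\cite{Re,MS03}, we consider, for a fixed
$0<\delta\le1$,
$$Q_R=j_0(\chi_R\otimes\alpha_{\delta R}),\qquad j_0=\dv E .$$
Then $Q_R=F(\theta_R)$, where $F(\theta)=-E(\nabla\chi\otimes\alpha_\delta)$. The
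support of $\theta$ is a compact subset of $\{|x^0|<|\x|\}$. By the Maxwell
equations, the electric flux of $G_g$ through the spheres in that region depends
neither on the radius nor on the time. Hence
\begin{equation}\label{gq}
G_A(\theta)=q_A .
\end{equation}
Use a partition of unity to write $\theta$ as a finite sum $\sum_af^a$, with each
$f^a$ supported in some $\OO_K$. The regularized Gauss charge is the bounded
observable
$$Q_{R,s}=\sum_a s^{-1}\sin\big(sF(f^a_R)\big).$$

\begin{Theorem}\label{main}
Assume {\rm(W)} and {\rm(L)}, and let $\F$ be generated by Dirac fields.

\noindent i) If $Z>0$, then $A\Omega$ and $A'\Omega$ are orthogonal unless
$G_A=G_{A'}$. In particular, $\langle A\rangle=0$ whenever $q_A\ne0$. The formula
$QA\Omega=q_AA\Omega$ defines a self-adjoint operator. The unitaries
$e^{i\lambda Q}$ fix $\Omega$, implement the gauge transformations
$\psi\to e^{i\lambda q}\psi$, and belong to the centre of the von Neumann algebra
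generated by the observables.

\noindent ii) If $Z=0$, then $e^{iF(f_R)}\to1$ strongly on $\HH$, for every real
$f\in\D(\OO_K)$ and every $K$.

\noindent iii) In both cases, for $\Psi\in\F\Omega$,
\begin{equation}\label{gauss}
\lim_{s\to0}\;\lim_{R\to\infty}\,(\Psi,Q_{R,s}\,A\Omega)=Z\,q_A\,(\Psi,A\Omega).
\end{equation}
Suppose in addition that the $F(f)$ are defined on $\F\Omega$ and linear in $f$
there, and that $\|F(f^a_R)\Psi\|$ is bounded in $R$ for every $\Psi\in\F\Omega$.
Then $(\Psi,Q_RA\Omega)$ has the same limit, and
\begin{equation}\label{comm}
\lim_{R\to\infty}(\Psi,[Q_R,A]\,\Psi')=Z\,q_A\,(\Psi,A\Psi'),\qquad
\Psi,\Psi'\in\F\Omega.
\end{equation}
\end{Theorem}
\Pf i) We have $T(f)^*=T(-f)$. Evaluating $(A'\Omega,T(sf)A\Omega)$ in two ways by
eq.~(\ref{T}), we get
$$\big(e^{isZG_A(f)}-e^{isZG_{A'}(f)}\big)\,(A'\Omega,A\Omega)=0$$
for all $s$ and $f$. The regions $\OO_K$ cover $\{|x^0|<|\x|\}$, so this proves
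the orthogonality. Thus $\HH$ is the orthogonal sum of the joint eigenspaces of
the $T(f)$, and these are labelled by $G_A$. By eq.~(\ref{gq}), $q_A$ is a
function of the label. So $Q$ is well defined, and $e^{i\lambda Q}$ acts as
stated.

Each $T(f)$ is a weak limit of observables. It commutes with every local
observable, because $R\OO_K$ is eventually spacelike to any bounded region. Hence
the $T(f)$ are central, and so are the projections on their joint eigenspaces and
the unitaries $e^{i\lambda Q}$.

ii) Here $T(f)=1$. Unitaries which converge weakly to $1$ converge strongly.

iii) By eq.~(\ref{T}), the limit $R\to\infty$ in eq.~(\ref{gauss}) equals
$$\sum_as^{-1}\sin\big(sZG_A(f^a)\big)\,e^{-s^2\|\xi(f^a)\|^2/2}\;(\Psi,A\Omega).$$
Let $s\to0$ and use eq.~(\ref{gq}). For a self-adjoint operator $X$ we have
$$|(\Psi,(s^{-1}\sin sX-X)\Psi')|\le\tfrac12|s|\,\|X\Psi\|\,\|X\Psi'\| .$$
Under the additional hypothesis, the regularization can therefore be removed
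uniformly in $R$. Equation~(\ref{comm}) follows by taking $\Psi'=A'\Omega$ and
using $q_{AA'}=q_A+q_{A'}$.
\qed

When $Z>0$, the usual normalization of the field is $Z=1$, and then the Gauss
charge generates the gauge group. The limit $\delta\to0$ taken in~\cite{MS07} is
not needed. The additional hypothesis in iii) is the condition of bounded
fluctuations which Buchholz imposes on physical states~\cite{B86}; parts i) and
ii) do not use it. The superselection of the asymptotic flux is discussed
in~\cite{B82}, and its dependence on the dressing is computed in a model
in~\cite{MRS}. Here both follow from the axioms and eq.~(\ref{D}).

Part i) is the Higgs phenomenon: {\em if $\langle A\rangle\ne0$ for a monomial
with $q_A\ne0$, then $Z=0$.} By ii) and iii), the Gauss charge is then screened.

\section{Time dependence of the charge commutators. The Goldstone spectrum}
It remains to treat a fixed time smearing of $j_0$. In this case the vacuum
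variance of the flux grows in general like $R$, while its shift stays of order
one. Convergence in distribution is then not sufficient. In this section only, we
assume the following energy bound on $\HH_0$, where $N=1+H$.

\smallskip\noindent
{\bf (E)} $\|F(f)N^{-1/2}\|$ is a continuous seminorm on $\Sw$.

\begin{Proposition}\label{gold}
Assume {\rm(W)}, {\rm(L)} and {\rm(E)}. Let $X_R$ be given by eq.~(\ref{X}), with
$h\in\D(\R)$. Let $\Phi_R=E(w_R\otimes\alpha)$, where $w_R(\x)=R^{-1}w(\x/R)$ and
$w\in\D(\R^3)$, $\alpha\in\D(\R)$ are real. Then, in norm,
\begin{equation}\label{fixed}
\big(e^{-iqX_R}\Phi_R\,e^{iqX_R}-\Phi_R\big)\Omega\;\to\;
q\,r(\alpha)\Big(\int d^3x\;w\cdot\curl k\Big)\Omega,
\end{equation}
where
$$r(\alpha)=\int d\rho(m^2)\int dt\,dt'\,h(t)\,\alpha(t')\cos m(t-t').$$
\end{Proposition}
\Pf The commutator of $H$ with a smeared field is again a smeared field. By (E)
and interpolation, $\|N^jF(f)N^{-j-1/2}\|$ is therefore a continuous seminorm for
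every $j\ge0$; it is invariant under translations of $f$. We use the commutator
theorem~\cite{Fr}: if a symmetric operator and all its iterated commutators with
$N$ are $N$-bounded, then its unitary group preserves
$D^\infty=\bigcap_jD(N^j)$ and acts smoothly on it. All the computations below
take place on $D^\infty$. We write
$$X=X_R,\quad U_s=e^{isX},\quad Y=i[H,X]=E(\curl k_R\otimes h),\quad
C=i[\Phi_R,X].$$

Decompose $\Phi_R$ and $Y$ with a partition of unity which is periodic under
${\bf Z}^3$. Each becomes a sum of $O(R^3)$ fields localized around the lattice
points $n$. Their seminorms are $O(R^{-1})$ for $\Phi_R$ and $O(R^{-2})$ for $Y$.
In the commutator of $X$ with an operator localized around $n$, only the values
of $k_R$ near $n$ matter. There we may subtract the constant $k_R(n)$, because a
constant vector is locally a gradient and $\dv B=0$. So $X$ acts in such a
commutator like a local field with seminorms $O(R^{-2})$. Summing over $n$ gives
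\begin{equation}\label{est}
\pm i[Y,X]\le cR^{-1}N,\qquad\|CN^{-1}\|\le c,\qquad\|[C,X]N^{-2}\|\le cR^{-2}.
\end{equation}

Taylor expansion of $k_R$ and $w_R$ at the lattice points also gives
$$C\Omega=R^{-3}\sum_n\sum_jb_j(n/R)\,U(n)\,C_j\Omega+O(R^{-1}).$$
Here $j$ runs over a finite set, the $C_j$ are fixed local operators, and
$b_j\in\D(\R^3)$. By the mean ergodic theorem and eq.~(\ref{be}),
\begin{equation}\label{erg}
C\Omega\to r(\alpha)\Big(\int d^3x\;w\cdot\curl k\Big)\Omega .
\end{equation}

We next use the positivity of the energy. For $0\neq\Psi\in D^\infty$, the
function $e(s)=(U_s\Psi,NU_s\Psi)$ is positive on $\R$. By eq.~(\ref{est}) it
satisfies $e''\le\varepsilon e$, with $\varepsilon=c/R$. So $z=e'/e$ satisfies
$z'\le\varepsilon-z^2$. If $|z|>\sqrt\varepsilon$ at some point, then $z$ blows up
at a finite value of $s$, which is impossible. At $s=0$ this means that
$Y'=N^{-1/2}YN^{-1/2}$ has norm $O(R^{-1/2})$. The same argument, with $h$
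replaced by its derivative, gives the same bound for $[N,Y']$.

Now $YN^{-1}=Y'+[N^{1/2},Y']N^{-1/2}$. The resolvent representation of the square
root, with $N\ge1$, gives $\|[N^{1/2},Y']\|\le\frac12\|[N,Y']\|$. Hence
$\|YN^{-1}\|=O(R^{-1/2})$. From
$$HU_s\Omega=\int_0^sU_{s-t}\,Y\,U_t\Omega\;dt$$
and Gronwall's inequality we get $\|HU_s\Omega\|=O(R^{-1/2})$, uniformly for
$|s|\le|q|$.

It follows that $CU_s\Omega=CN^{-1}U_s\Omega+O(R^{-1/2})$. Moreover, by
eq.~(\ref{est}),
$$\frac d{ds}\,U_s^*CN^{-1}U_s\Omega=
U_s^*\big(i[C,X]N^{-1}-CN^{-1}YN^{-1}\big)U_s\Omega=O(R^{-1/2}).$$
Therefore $U_s^*CU_s\Omega=C\Omega+O(R^{-1/2})$. The left hand side of
eq.~(\ref{fixed}) is $\int_0^qU_s^*CU_s\Omega\,ds$, and eq.~(\ref{erg}) concludes
the proof.
\qed

Let $\psi$ be a Dirac field with $X_R$ as in eq.~(\ref{X}). Suppose that
eq.~(\ref{D}), with $\Psi=\Psi'=\Omega$, also holds for the unbounded operators
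$M_R=\Phi_R$, where $w$ is supported inside $K$. This is the case if $\psi$ is
bounded and the dressing is removed exactly. Split $-\nabla\chi$ into finitely
many such $w$ and add the results. Proposition~\ref{gold} gives
\begin{equation}\label{spec}
\lim_{R\to\infty}\langle[\,j_0(\chi_R\otimes\alpha),\psi\,]\rangle=
q\,\langle\psi\rangle\int d\rho(m^2)\int dt\,dt'\,h(t)\,\alpha(t')\cos m(t-t').
\end{equation}
This is the formula obtained order by order in~\cite{MS07}, now for every
profile. The frequencies of the commutator are the masses of $F_{\mu\nu}$. The
weight of the frequency zero is $qZ\langle\psi\rangle$, and it vanishes by
Theorem~\ref{main}. So no massless Goldstone mode appears in the commutator.

\section{Electric charge without massless photons}
We finally ask how far Theorem~\ref{main} can be strengthened. In this section
$F$ is the generalized free field with two point function (\ref{kl}) and $Z=0$,
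and $\A(\OO)$ is generated by its exponentials. Conditions (W) and (L) hold.

A one particle wave function $\zeta$ with $\|H^{1/2}\zeta\|<\infty$, but possibly
with infinite norm, defines the shift
$$F(f)\to F(f)+2\,{\rm Re}\,(\zeta,F(f)\Omega).$$
The shifted vacuum is a {\em coherent state of finite energy}, and its mean energy
is $\|H^{1/2}\zeta\|^2$. Its representation satisfies the spectrum condition;
compare~\cite{Ro}. Indeed, approximate $\zeta$ by vectors in the energy norm, and
conjugate the translations with the corresponding Weyl operators. These
representations converge strongly, because $|e^{ipx}-1|^2$ and $|\sin px|$ are
bounded by $c_x\,\omega$, with $c_x$ locally bounded. The spectrum condition
passes to the limit.

Put
$$\nu(\mu)=\int_{m\le\mu}m^2\,d\rho(m^2),\qquad
J=\int_0^1\frac{\mu^2\,d\mu}{\nu(\mu)} .$$

\begin{Proposition}\label{counter}
i) Suppose that $J<\infty$. For every $q$ there is a locally normal coherent state
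of finite energy with the following property. For every $f\in\D$ supported in
$\{|x^0|<|\x|\}$, the mean of $F(f_R)$ converges to $qG(f)$, where $G$ is the
static Coulomb field, and its variance converges to zero. In particular, the Gauss
charge is $q$, although $Z=0$.

\noindent ii) Suppose that $J=\infty$ and that $\nu(2\mu)\le c\,\nu(\mu)$ for all
$\mu>0$. Then the mean of $Q_R$ cannot have a non-zero limit in any coherent state
of finite energy.
\end{Proposition}
\Pf i) Let $e_m$ be a family of gradient vector fields on $\R^3$. Consider the
classical field
$$B=0,\qquad E(t)=\int d\rho(m^2)\,\cos\big(t\sqrt{m^2-\Delta}\,\big)\,e_m .$$
By eq.~(\ref{kl}), a longitudinal mode of $E$ has one particle amplitude
$m/\sqrt{2\omega}$. So this field is the shift produced by a longitudinal wave
function $\zeta$ with $|\zeta|^2=\omega|\tilde e_m|^2/2m^2$, and
\begin{equation}\label{energy}
\|H^{1/2}\zeta\|^2=\frac12\int d\rho(m^2)\int d^3x\,
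\big(|e_m|^2+m^{-2}|\dv e_m|^2\big).
\end{equation}

Since $J<\infty$, the numbers $b_n=8^{-n}/\nu(2^{-n})$ are summable. Choose
non-decreasing integers $l_n\ge0$, with $l_n\to\infty$, such that
$\sum_n8^{l_n}b_n<\infty$. Put $\mu_j=2^{-j-l_j}$. The map $j\mapsto j+l_j$ is
injective and $l_j\le l_{j+l_j}$, so
$$\sum_j\frac{8^{-j}}{\nu(\mu_j)}=\sum_j8^{l_j}\,b_{j+l_j}<\infty .$$
Let $\sigma_j(\x)=\sigma(2^{-j}|\x|)$ be a smooth dyadic partition of unity, with
$\sigma$ supported in $[\frac12,2]$ and $\sum_{j\ge1}\sigma_j=1$ for $|\x|\ge2$.
With $g$ the Coulomb profile, put
$$e^j_m=q\,\sigma_j\,g\;\frac{m^2}{\nu(\mu_j)}\,1_{m\le\mu_j}.$$
These vector fields are radial, hence gradients. The corresponding wave functions
$\zeta_j$ have finite norm. By eq.~(\ref{energy}),
$$\|H^{1/2}\zeta_j\|^2\le c\,\frac{\mu_j^2\,2^{-j}+8^{-j}}{\nu(\mu_j)}\le
2c\,\frac{8^{-j}}{\nu(\mu_j)} .$$
The form (\ref{energy}) is local, and at most two of the $\sigma_j$ are non-zero
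at any point. Hence $\zeta=\sum_j\zeta_j$ converges in the energy norm. By finite
propagation speed, only finitely many terms contribute to the shift in a bounded
region. The shift is thus locally implemented by Weyl operators, and the state is
locally normal.

Again by finite propagation speed, the mean of $F(f_R)$ involves only a bounded
number of indices $j$, all with $2^j$ comparable to $R$. After rescaling by $R$,
the initial data $q\sigma_jg$ of these terms stay in a bounded subset of $\D$.
Each term is an average, with total weight one, of solutions with masses at most
$R\mu_j$, and $R\mu_j\to0$. So the mean differs by $o(1)$ from the one computed
with the wave equation. For the wave equation the data add up to $qg$ on the
domain of dependence of the support of $f$. Since $g$ is harmonic there, the
solution is $qG$. The variance is the vacuum one, and it tends to zero because
$Z=0$.

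ii) Let $\kappa(t)=t/(1+t^2)$, and let ${\bf P}$ be the momentum operator. The
mean $\bar Q_R=2\,{\rm Re}\,(\zeta,Q_R\Omega)$ satisfies
$$|\bar Q_R|^2\le4\,\big(\zeta,H\kappa(R|{\bf P}|)\,\zeta\big)\;
\big(Q_R\Omega,\,H^{-1}\kappa(R|{\bf P}|)^{-1}Q_R\Omega\big).$$
By eq.~(\ref{kl}), the last factor equals
$$\int d\nu(m)\int\frac{d^3p}{(2\pi)^3}\,\frac{\p^2}{2\omega^2}\,
\frac{R^6|\tilde\chi(R\p)|^2\,|\tilde\alpha(\delta R\omega)|^2}{\kappa(R|\p|)}
\le c_M\,R^3\int\frac{d\nu(m)}{(1+Rm)^M}.$$
For large $M$, the doubling condition bounds this by $cR^3\nu(1/R)$. Since
$\int_0^\infty\kappa(Rt)\,dR/R=\pi/2$ for $t>0$, we obtain
$$\int_1^\infty\frac{|\bar Q_R|^2\,dR}{R^4\,\nu(1/R)}\le c\,\|H^{1/2}\zeta\|^2<\infty .$$
The substitution $\mu=1/R$ shows that a non-zero limit of $\bar Q_R$ forces
$J<\infty$.
\qed

For example, take $d\rho=m^{a-1}dm$ on $0<m<1$, with $a>0$. Charged coherent
states of finite energy exist exactly when $a<1$. So in the screening theorem
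of~\cite{Sw,BF} the mass gap cannot be replaced by the mere absence of massless
photons if all states of finite energy are admitted, and Theorem~\ref{main} ii)
needs a hypothesis on the charged states.

The conclusion $Z=0$ in the broken case cannot be improved to a mass gap either.
Suppose that $\int_{m\le1}d\rho(m^2)/m^2<\infty$, which is compatible with a
spectrum reaching down to zero. Then $F$ has a local generalized Proca potential
$V_\mu$. For the Coulomb profile,
$$\|{\bf V}(g\otimes h)\Omega\|^2=\int\frac{d\rho(m^2)}{m^2}\int
\frac{d^3p}{(2\pi)^3}\,\frac{\omega\,|\tilde h(\omega)|^2}{2\,\p^2}<\infty .$$
So $\psi=e^{-iq{\bf V}(g\otimes h)}$ is a unitary operator on $\HH_0$, with
$\langle\psi\rangle>0$. Up to a phase,
$\psi\,e^{-iqX_R}=e^{-iq{\bf V}((g-\curl k_R)\otimes h)}$, and this commutes with
$\A(R\OO_K)$ for large $R$. Thus $\psi$ is a Dirac field, and the symmetry is
broken without a gap. If instead we take $\psi$ tensored with the shift on
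$\ell^2({\bf Z})$, we obtain an unbroken symmetry with $Z=0$. So the converse of
the Higgs phenomenon fails as well.

Proposition~\ref{counter} ii) is limited to coherent states of generalized free
fields. We do not know whether the same condition on $\nu$ forces screening in
all the states of finite energy of an interacting theory.

\end{document}
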